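\documentclass[10pt, a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry, amsmath, amssymb, amsthm, enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\Fhat}{\widehat{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
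\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\rec}{rec}

\title[Vanishing of $\Sha(A/K){[\fP^\infty]}$ by descent modulo $\fP$]
{Vanishing of $\Sha(A/K){[\fP^\infty]}$ for $\mathrm{GL}_2$-abelian varieties by descent modulo $\fP$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mastella, Matar and Zerman that the $\fP$-part of the Shafarevich--Tate group of a modular abelian variety over a CM field vanishes when the basic Heegner point is not divisible by $\fP$. The Kolyvagin primes are chosen so that every bad prime splits in the auxiliary extensions of degree $p$. The local conditions at the bad primes then hold for a formal reason, and the whole descent takes place modulo $\fP$. The only hypothesis on the Galois image is that $A[\fP]$ be irreducible over the totally real base field.
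\end{abstract}

\maketitle

\section{Introduction}

This article concerns the vanishing theorem of Mastella, Matar and Zerman \cite{MMZ26}. Its prototype is Kolyvagin's result \cite{Kol90} that an elliptic curve over $\Q$, whose Heegner point over an imaginary quadratic field is not divisible by an odd prime $p$, has rank one and no $p$-torsion in its Shafarevich--Tate group over that field. Gross \cite{Gro91} gave an account of this for surjective mod $p$ representations, and Matar and Nekov\'a\v{r} \cite[Theorem 6.7]{MN19} treated irreducible ones.

We first describe the setting of \cite{MMZ26}. Let $F$ be a totally real field and $A/F$ a simple quotient of the Jacobian of a Shimura curve $N_H^\ast$, with $\End_F(A)=\cO_E$ for a totally real field $E$ of degree $\dim A$. Let $K/F$ be a CM extension which embeds in the quaternion algebra of $N_H^\ast$. Choose a point $x$ of $N_H^\ast$ with CM by $K$, let $K(x)$ be its field of definition over $K$, and let $y_K\in A(K)$ be the trace from $K(x)$ of the image of $x$ in $A$. Finally, let $\gamma$ be a polarisation of $A$ over $F$, let $p$ be a prime number with
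\begin{equation}\label{ass:p}\tag{$p$-ndiv}
p\nmid 2\,[\cO_K^\times:\cO_F^\times]\deg(\gamma),
\end{equation}
and let $\fP\mid p$ be a prime of $E$, with completed local ring $\cO_\fP$ and residue field $k$.

\begin{theorem}[{\cite[Theorems 1.3 and 4.4]{MMZ26}}]\label{th:mmz}
Suppose that the $k[G_K]$-module $A[\fP]$ is absolutely simple. If $\fP$ is not principal, suppose also the condition of \cite[Section 4]{MMZ26} which excludes certain dihedral images. If $y_K\notin\fP A(K)$, then $A(K)\otimes_{\cO_E}\cO_\fP$ is free with basis $y_K$, and $\Sha(A/K)[\fP^\infty]=0$.
\end{theorem}

Our aim is a simpler proof. It needs less than Theorem \ref{th:mmz} assumes, namely
\begin{equation}\label{ass:irr}\tag{$G_F$-irr}
\text{the representation of $G_F$ on $A[\fP]$ is irreducible over $k$.}
\end{equation}

\begin{theorem}\label{th:intro}
Assume \eqref{ass:p} and \eqref{ass:irr}. If $y_K\notin \fP A(K)$, then
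\[
A(K)\otimes_{\cO_E}\cO_\fP=\cO_\fP\, y_K\cong\cO_\fP \qquad\text{and}\qquad \Sha(A/K)[\fP^\infty]=0 .
\]
\end{theorem}

This is part of Theorem \ref{th:main}, which also determines $\Sel_{\fP^M}(A/K)$ for every $M\ge1$. It contains \cite[Corollary 1.4]{MMZ26} as well, without the hypotheses made there on ordinary reduction, on ramification at $p$ and on the size of $p$.

A delicate step in Kolyvagin's method is to check that the derived classes satisfy the Selmer condition at the primes of bad reduction, where the obstruction lies in the cohomology of a group of components. Gross handles it using the reduction of Heegner points on $X_0(N)$ at the primes dividing $N$. In \cite[Section 4.8]{MMZ26} the classes are instead built modulo a higher power of $\fP$, and then multiplied by an element which kills the obstruction. Marannino and Zerman \cite{MZ26}, working over $\Q$, have recently avoided the problem by patching classes along an ultrafilter. The descent of \cite{MMZ26} is moreover carried out modulo a principal power $\fP^M$. It therefore needs the vanishing of $H^1(K(A[\fP^M])/K,A[\fP^M])$, and this is the origin of the dihedral exception. Howard's Kolyvagin system bound \cite[Theorem A]{How04b} requires a big $\fP$-adic image.

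We arrange that there is no obstruction. Let $\Sigma$ be a finite set containing the bad primes and the primes above $p$. We impose the usual Frobenius condition on a Kolyvagin prime $\fl$ in the larger field
\[
L=K\bigl(A[\fP],\ (\cO_{K,\Sigma}^\times)^{1/p}\bigr),
\]
and we take derivatives only along the layer of degree $p$ of the corresponding ring class extension of $K(x)$. Every prime above $\Sigma$ splits in this layer (Proposition \ref{prop:split}), so that locally at such a prime the derived class is the Kummer class of a point. The enlargement costs nothing: $G_K$ acts on $\Gal(L/K(A[\fP]))$ by scalars, so no nonzero class in $H^1(K,A[\fP])$ dies over $L$. Groups of components and higher powers of $\fP$ thus disappear from the descent, and the reduction of $A$ at the primes in $\Sigma$ is never examined.

What remains is linear algebra over $k$. We apply Chebotarev's theorem to two classes at a time, and we never need to know the Galois group of the field that they cut out. This takes the place of the study of the modules $X_S$, and of generating sets of primes, in \cite[Sections 4.1--4.6]{MMZ26}. The ordinary $\mu_p$-valued Weil pairing is enough, so the $\cO_\fP$-linear duality of \cite[Sections 2.3--2.5]{MMZ26} is not needed either.

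Several ingredients are due to others. The CM points and their relations are Nekov\'a\v{r}'s \cite{Nek07}. The derived classes, the comparison in Proposition \ref{prop:classes}(iii) and the two steps of the descent are Kolyvagin's, as presented in \cite{Gro91}; the explicit cocycle is in \cite{McC91}. Lemma \ref{lem:cheb} is a variant of \cite[Lemma 1.6.2]{How04a} and \cite[Proposition 3.6.1]{MR04}. From \cite{MMZ26} we take the idea of projecting to an eigenspace of complex conjugation instead of computing a sign, but we use none of the results of that paper. Roots of units are adjoined in \cite{Rub91} to produce auxiliary cyclic extensions of a given degree, and the fact that roots of $\Sigma$-units govern splitting in tame cyclic extensions is familiar in class field theory (compare \cite{GM98}). Our contribution is to use this fact to secure the local conditions for Heegner classes.

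\subsection{Outline of the paper}
Section \ref{sec:av} sets up descent at $\fP$ and proves two lemmas on $A[\fP]$. In Section \ref{sec:heegner} we choose the Kolyvagin primes, construct the derived classes and establish their local properties. Section \ref{sec:vanishing} contains the proof of the theorem.

\subsection{Notation and assumptions}
The hypotheses \eqref{ass:p} and \eqref{ass:irr} hold throughout. The first implies that $\mu_p\not\subseteq K$. We write $G_N$ for the absolute Galois group of a field $N$, and $\Fhat^\times$, $\Khat^\times$ for the finite id\`eles of $F$ and $K$. Frobenius elements are arithmetic, and $N\fl$ is the absolute norm of a prime $\fl$ of $F$. A prime of $F$ which is inert in $K$ is identified with the prime of $K$ above it.

We fix a complex conjugation $\tau\in G_F$ and write $a\mapsto\bar a$ for its action on $K$ and $\Khat$. If $\tau$ acts on a $k$-vector space $X$, then $X^\pm$ are its eigenspaces and $c^\pm=\frac12(c\pm\tau c)$ for $c\in X$.

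\section{Abelian varieties and descent}\label{sec:av}

\subsection{Modular abelian varieties}
We use the following standard properties of $A$, for which see \cite[Section 1, especially Proposition 1.18]{Nek07}. The Rosati involution of $\gamma$ is trivial on $E$. The Tate module $T_\fP A$ is free of rank two over $\cO_\fP$. For all but finitely many primes $\fl$ of $F$, the variety $A$ has good reduction $\tilde A$ at $\fl$, and Frobenius has characteristic polynomial $X^2-a_\fl X+N\fl$ on $T_\fP A$, where $a_\fl\in\cO_E$ is the Hecke eigenvalue. For these primes the Frobenius endomorphism $\Phi$ of $\tilde A$ satisfies the Eichler--Shimura relation
\begin{equation}\label{eq:ES}
\Phi^2-a_\fl\Phi+N\fl=0 .
\end{equation}
Put $V=A[\fP]$. Its determinant is the mod $p$ cyclotomic character $\chi$. Hence $\mu_p\subseteq K(V)$, and $V^+$ and $V^-$ are lines over $k$.

\subsection{Selmer groups}
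Choose $\pi\in\fP\smallsetminus\fP^2$ lying in no other prime of $E$ above $p$. For a field $N\supseteq F$ put
\[
\cA(N)=A(N)\otimes_{\cO_E}\cO_\fP .
\]
As $\cO_\fP$ is flat over $\cO_E$, this operation is exact and commutes with Galois cohomology. Thus $H^0(N,\cA)=\cA(N)$ and $H^1(N,\cA)=H^1(N,A)[\fP^\infty]$, and for each $M\geq 1$ the isogeny $\pi^M$ gives an exact sequence
\[
0\longrightarrow A[\fP^M]\longrightarrow\cA(\bar N)\xrightarrow{\ \pi^M\ }\cA(\bar N)\longrightarrow0,
\]
whether or not $\fP^M$ is principal. Let $\delta$ be its connecting map. Call a class in $H^1(K,A[\fP^M])$ \emph{Kummer at $v$} if it vanishes in $H^1(K_v,A)$, or equivalently in $H^1(K_v,\cA)$. The classes which are Kummer at all places form the $\tau$-stable group $\Sel_{\fP^M}(A/K)$, and we have the exact sequence
\begin{equation}\label{eq:descent}
0\longrightarrow A(K)/\fP^MA(K)\xrightarrow{\ \delta\ }\Sel_{\fP^M}(A/K)\longrightarrow\Sha(A/K)[\fP^M]\longrightarrow0 .
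\end{equation}

Let $v\nmid p$ be a prime of good reduction, and denote by $\red$ the reduction map on $A(\bar K_v)$, tensored with $\cO_\fP$. It is injective on $V$ and invariant under the inertia group $I_v$. Therefore
\begin{equation}\label{eq:inertia}
g\in I_v,\quad Q\in\cA(\bar K_v),\quad (g-1)Q\in V\qquad\Longrightarrow\qquad (g-1)Q=0 .
\end{equation}
In particular, a class in $H^1(K,V)$ which is Kummer at such a $v$ is unramified at $v$.

\subsection{The Weil pairing}\label{sec:weil}
Let $e_\pi$ be the Weil pairing between $A[\pi]$ and $A^\vee[\pi^\vee]$. By the choice of $\pi$, the $p$-primary part of $A[\pi]$ is $V$. Since $\gamma\pi=\pi^\vee\gamma$ and $p\nmid\deg(\gamma)$, the polarisation identifies $V$ with the $p$-primary part of $A^\vee[\pi^\vee]$. So
\[
e\colon V\times V\longrightarrow\mu_p,\qquad e(a,b)=e_\pi(a,\gamma b),
\]
is a perfect $G_F$-equivariant pairing of abelian groups. As $\tau$ inverts $\mu_p$, the lines $V^\pm$ are isotropic. By counting, \emph{each of $V^+$ and $V^-$ is its own orthogonal complement}.

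Cup products will be formed with $e$. The cup product of two classes of $H^1(K,V)$ vanishes in $H^2(K_v,\mu_p)$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item Both classes are Kummer at $v$. Indeed, the local Kummer images of an isogeny and of its dual annihilate each other, by Tate's local duality (see \cite[I.3.4 and the proof of I.7.3]{Mil06}).
\item The prime $v\nmid p$ is of good reduction and both classes are unramified at $v$. Indeed, the product is then inflated from $H^2(\widehat{\mathbb Z},\mu_p)=0$.
\end{enumerate}

\subsection{The residual representation}
By \eqref{ass:irr} the line $V^+$ is not stable under $G_F$. Consequently
\begin{equation}\label{eq:noncomm}
\text{the action of $\tau$ on $V$ does not commute with that of $G_K$.}
\end{equation}

\begin{lemma}\label{lem:torsion}
Let $N/K$ be an abelian extension, Galois over $F$, such that $\tau$ acts on $\Gal(N/K)$ by inversion. Then $V^{G_N}=0$; that is, $\pi$ is injective on $\cA(N)$.
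\end{lemma}

\begin{proof}
The subspace $V^{G_N}$ is $G_F$-stable, so if it is nonzero, then $G_F$ acts on $V$ through $\Gal(N/F)$. Choose $g\in G_K$ with $\chi(g)\neq1$. On $V$, the element $\tau g$ has square $1$ and determinant different from $-1$, so it is a scalar. But conjugation by $\tau g$ and by $\tau$ agree on $\Gal(N/K)$. This contradicts \eqref{eq:noncomm}.
\end{proof}

\begin{lemma}\label{lem:restriction}
Let $L$ be generated over $K(V)$ by the $p$-th roots of finitely many elements of $K^\times$. Then restriction $H^1(K,V)\to\Hom(G_L,V)$ is injective.
\end{lemma}

\begin{proof}
Put $G=\Gal(K(V)/K)$. By inflation-restriction, it is enough to show that $H^1(G,V)$ and $\Hom_{G}(\Gal(L/K(V)),V)$ vanish.

For the first group we may assume $p\mid\#G$. Let $\tilde G\supseteq G$ be the image of $G_F$ in $\mathrm{GL}(V)$. It stabilises no line of $V\otimes_k\bar k$, since such a line would be $V^\pm\otimes_k\bar k$. Dickson's classification \cite[Theorem 2.47(b)]{DDT97} says that a finite subgroup of $\mathrm{PGL}_2(\bar k)$ which has order divisible by $p$ and fixes no line is isomorphic to $\mathrm{PSL}_2(\F_{p^r})$, $\mathrm{PGL}_2(\F_{p^r})$, $A_4$, $S_4$ or $A_5$. Each of these has a commutator subgroup of even order. So $[\tilde G,\tilde G]\subseteq G\cap\mathrm{SL}(V)$ contains an element of order two, which can only be $-1$. This central element of $G$ acts on $H^1(G,V)$ both trivially and as $-1$, whence $H^1(G,V)=0$.

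For the second group, Kummer theory shows that $G$ acts on $\Gal(L/K(V))$ through $\chi$. An equivariant homomorphism therefore takes values in the subspace of $V$ on which $G_K$ acts through $\chi$. This subspace is $G_F$-stable and is proper by \eqref{eq:noncomm}, so it is zero.
\end{proof}

\section{Heegner points and Kolyvagin classes}\label{sec:heegner}

\subsection{CM points}\label{sec:cm}
Let $\varphi\colon N_H^\ast\to A$ be the modular parametrisation, that is, the map to the Jacobian of \cite[(1.19)]{Nek07} followed by the projection to $A$. Thus $y_K=\Tr_{K(x)/K}\varphi(x)$. We view $K$ inside the quaternion algebra $B$ of $N_H^\ast$, let $b\in\widehat B^\times$ be the adelic coordinate of $x$, and put
\[
Z=\Khat^\times\cap bH\widehat\cO_F^\times b^{-1},\qquad u=[K^\times\cap\Fhat^\times Z:F^\times].
\]
The group $Z$ is open in $\widehat\cO_K^\times$. For $\alpha\in K^\times\cap\Fhat^\times Z$, the quotient $\alpha/\bar\alpha$ is a unit of absolute value one at every infinite place. So $\alpha\mapsto\alpha/\bar\alpha$ embeds $(K^\times\cap\Fhat^\times Z)/F^\times$ in the roots of unity of $K$, and $p\nmid u$.

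Fix a finite set $\Sigma$ of primes of $F$ which contains the primes above $p$, those ramified in $K$, the exceptions to good reduction and to \eqref{eq:ES}, and the primes excluded in \cite[Section 4]{Nek07}. The latter are among the primes at which $B$ ramifies or $H$ is not maximal, and those dividing the conductor of $x$ or the number of roots of unity in $K$. Then $Z$ contains $\cO_{K_v}^\times$ as a direct factor for each $v$ not above $\Sigma$.

In the next statement $\fn\fl$ is a squarefree product of primes outside $\Sigma$ which are inert in $K$, and $\fl$ is prime. Put $u_\fn=u$ if $\fn=(1)$ and $u_\fn=1$ otherwise. Let $Z(\fn)$ be obtained from $Z$ by replacing the factor $\cO_{K_{\mathfrak q}}^\times$ with $\cO_{F_{\mathfrak q}}^\times(1+\mathfrak q\cO_{K_{\mathfrak q}})$ for each prime $\mathfrak q\mid\fn$.

\begin{proposition}[Nekov\'a\v{r}]\label{prop:nekovar}
There are CM points $x(\fn)$, with $x(1)=x$, having the following properties.
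\begin{enumerate}[label=(\roman*)]
\item The reciprocity map $\rec$ identifies $\Khat^\times/K^\times\Fhat^\times Z(\fn)$ with $\Gal(K(x(\fn))/K)$.
\item The extension $K(x(\fn\fl))/K(x(\fn))$ is cyclic of degree $(N\fl+1)/u_\fn$.
\item $u_\fn\Tr_{K(x(\fn\fl))/K(x(\fn))}\varphi(x(\fn\fl))=a_\fl\,\varphi(x(\fn))$.
\item $\red\varphi(x(\fn\fl))=\Phi\red\varphi(x(\fn))$ at every prime of $\bar F$ above $\fl$.
\end{enumerate}
\end{proposition}

These are the field of definition and the norm and congruence relations of \cite[Section 4, especially Propositions 4.5, 4.8 and 4.9]{Nek07}. They are all that we use about CM points.

We record what (i) gives by class field theory. Since $a\bar a\in\Fhat^\times$ for $a\in\Khat^\times$, the field $K(x(\fn))$ satisfies the hypothesis of Lemma \ref{lem:torsion}. It is unramified over $K$ outside $\Sigma$ and $\fn$. Since $K_\fl^\times=F_\fl^\times\cO_{K_\fl}^\times$, the prime $\fl$ splits completely in $K(x(\fn))/K$. Finally, $\Gal(K(x(\fn\fl))/K(x(\fn)))$ is the image of $\cO_{K_\fl}^\times$, so this extension is totally ramified above $\fl$.

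\subsection{Kolyvagin primes}\label{sec:primes}
Let $\cO_{K,\Sigma}^\times$ be the finitely generated group of elements of $K^\times$ which are units at all primes not above $\Sigma$, and put
\[
L=K\bigl(V,\ (\cO_{K,\Sigma}^\times)^{1/p}\bigr).
\]
This is a finite Galois extension of $F$, unramified outside $\Sigma$, to which Lemma \ref{lem:restriction} applies.

\begin{definition}
A \emph{Kolyvagin prime} is a prime $\fl\notin\Sigma$ of $F$ whose Frobenius class in $\Gal(L/F)$ contains $\tau$. For each such $\fl$ we fix an embedding $\bar F\subseteq\bar F_\fl$ and a lift of Frobenius $\phi_\fl\in G_{F_\fl}$ with $\phi_\fl|_L=\tau|_L$.
\end{definition}

A Kolyvagin prime $\fl$ is inert in $K$ and splits completely in $L/K$. As $\tau$ has characteristic polynomial $X^2-1$ on $V$, we have $a_\fl\in\fP$ and $p\mid N\fl+1$. Since $p\nmid u$, the cyclic extension $K(x(\fl))/K(x)$ has a unique subextension of degree $p$, which we call $K(\fl)$. The next proposition is the reason for our choice of $L$.

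\begin{proposition}\label{prop:split}
If $\fl$ is a Kolyvagin prime, then every prime of $K(x)$ above $\Sigma$ splits completely in $K(\fl)$.
\end{proposition}

\begin{proof}
Let $v$ be a prime of $K$ above $\Sigma$. Its decomposition group in $\Gal(K(x(\fl))/K)$ is $\rec(K_v^\times)$. Let $a\in K_v^\times$ be such that $\rec(a)$ fixes $K(x)$; we must show that it fixes $K(\fl)$. By Proposition \ref{prop:nekovar}(i) we can write
\[
a=\alpha f z,\qquad \alpha\in K^\times,\quad f\in\Fhat^\times,\quad z\in Z,
\]
and then $\rec(a)=\rec(z_\fl)$ on $K(x(\fl))$, where $z_\fl\in\cO_{K_\fl}^\times$ is the component of $z$ at $\fl$.

The id\`ele $a/\bar a=(\alpha/\bar\alpha)(z/\bar z)$ has component $1$ away from $\Sigma$. Hence $\bar\alpha/\alpha$ belongs to $\cO_{K,\Sigma}^\times$, and it equals $z_\fl/\bar z_\fl$ in $K_\fl$. Because $\fl$ splits completely in $L/K$, it follows that $z_\fl/\bar z_\fl$ is a $p$-th power in $K_\fl$. Now $z_\fl/\bar z_\fl\equiv z_\fl^{1-N\fl}\pmod{\fl}$, and $1-N\fl\equiv2\pmod p$. So $z_\fl$ is a $p$-th power modulo $\fl$, and hence in $\cO_{K_\fl}^\times$. Thus $\rec(a)$ is a $p$-th power in $\Gal(K(x(\fl))/K(x))$, and it fixes $K(\fl)$.
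\end{proof}

\subsection{Kolyvagin classes}
From now on $\fn$ and $\fn\fl$ denote squarefree products of Kolyvagin primes. Let $K(\fn)$ be the compositum of the fields $K(\mathfrak q)$ for the primes $\mathfrak q\mid\fn$, with $K(1)=K(x)$. For each Kolyvagin prime $\fl$, choose $\sigma_\fl$ in the inertia group $I_\fl$ which restricts to a generator of $\Gal(K(\fl)/K(x))$. By the ramification properties in Section \ref{sec:cm}, the group $G(\fn)=\Gal(K(\fn)/K(x))$ is the direct product of the groups of order $p$ generated by the $\sigma_{\mathfrak q}$ with $\mathfrak q\mid\fn$. For the same reason, $K(\fn\fl)\cap K(x(\fn))=K(\fn)$. Define
\[
y_\fn=u_\fn^{-1}\Tr_{K(x(\fn))/K(\fn)}\varphi(x(\fn))\in\cA(K(\fn)).
\]
These points satisfy
\begin{equation}\label{eq:relations}
\Tr_{K(\fn\fl)/K(\fn)}y_{\fn\fl}=a_\fl\, y_\fn,\qquad
\red(g y_{\fn\fl})=\frac{N\fl+1}{p}\,\Phi\red(g y_\fn)\quad\text{for all } g\in G_K,
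\end{equation}
the reduction being taken at the chosen prime above $\fl$. The first relation is the trace of Proposition \ref{prop:nekovar}(iii). The second follows by summing Proposition \ref{prop:nekovar}(iv) over conjugates, because $\Gal(K(x(\fn\fl))/K(\fn\fl))$ surjects onto $\Gal(K(x(\fn))/K(\fn))$ with kernel of order $(N\fl+1)/(pu_\fn)$.

Put $D_\fl=\sum_{i=1}^{p-1}i\sigma_\fl^i$ and $D_\fn=\prod_{\mathfrak q\mid\fn}D_{\mathfrak q}$. On $\cA(K(\fn\fl))$ we have $(\sigma_\fl-1)D_\fl=p-\Tr_{K(\fn\fl)/K(\fn)}$, so that
\begin{equation}\label{eq:telescope}
(\sigma_\fl-1)D_{\fn\fl}\,y_{\fn\fl}=D_\fn(p\,y_{\fn\fl}-a_\fl\, y_\fn)\in\pi\cA(K(\fn\fl)).
\end{equation}
Hence, for every $\fn$, the class of $D_\fn y_\fn$ in $\cA(K(\fn))/\pi$ is fixed by $G(\fn)$. Choose a set $T\subseteq G_K$ of representatives for $\Gal(K(x)/K)$ and put
\[
P_\fn=\sum_{t\in T}tD_\fn y_\fn .
\]
The class of $P_\fn$ in $\cA(K(\fn))/\pi$ is independent of $T$ and is fixed by $G_K$. By Lemma \ref{lem:torsion}, for each $g\in G_K$ there is thus a unique $R_\fn(g)\in\cA(K(\fn))$ with $\pi R_\fn(g)=(g-1)P_\fn$. Uniqueness shows that $R_\fn$ is a cocycle.

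\begin{definition}
Choose $Q_\fn\in\cA(\bar F)$ with $\pi Q_\fn=P_\fn$. The \emph{Kolyvagin class} $c_\fn\in H^1(K,V)$ is the class of the cocycle
\[
c_\fn(g)=(g-1)Q_\fn-R_\fn(g).
\]
\end{definition}

The restriction of $c_\fn$ to $K(\fn)$ is $\delta(P_\fn)$, and restriction to $K(\fn)$ is injective by Lemma \ref{lem:torsion}. So the class $c_\fn$ depends neither on $T$ nor on $Q_\fn$. Note that $c_1=u^{-1}\delta(y_K)$.

If $\fl$ is a Kolyvagin prime, then $G_{K_\fl}$ acts trivially on $V$. Every $c\in H^1(K,V)$ therefore restricts to a homomorphism $G_{K_\fl}\to V$, and the values $c(\phi_\fl^2)$ and $c(\sigma_\fl)$ are well defined.

\begin{proposition}\label{prop:classes}
The Kolyvagin classes have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $c_\fn$ is Kummer at every prime $v$ above $\Sigma$.
\item $c_\fn$ is unramified at every prime $v\nmid\fn$ which is not above $\Sigma$.
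\item $c_{\fn\fl}(\sigma_\fl)=\tau\bigl(c_\fn(\phi_\fl^2)\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use repeatedly that $c_\fn(g)=(g-1)Q_\fn$ whenever $g$ fixes $P_\fn$.

(i) Let $\Delta\subseteq\Gal(K(\fn)/K)$ be the decomposition group at $v$. By Proposition \ref{prop:split}, $\Delta\cap G(\fn)=1$. We may therefore choose $T$ so that its image in $\Gal(K(\fn)/K)$ is a union of cosets of $\Delta$. Then $G_{K_v}$ fixes $P_\fn$, and on $G_{K_v}$ the cocycle $c_\fn$ is the coboundary of $Q_\fn$.

(ii) The group $I_v$ fixes $P_\fn$, so this follows from \eqref{eq:inertia}.

(iii) Use the same $T$ for $\fn$ and $\fn\fl$. By \eqref{eq:telescope},
\[
R_{\fn\fl}(\sigma_\fl)=\sum_{t\in T}tD_\fn\Bigl(\frac p\pi\, y_{\fn\fl}-\frac{a_\fl}\pi\, y_\fn\Bigr).
\]
The point $(\sigma_\fl-1)Q_{\fn\fl}$ reduces to zero. Hence \eqref{eq:relations} gives
\[
\red c_{\fn\fl}(\sigma_\fl)=\Bigl(\frac{a_\fl}{\pi}-\frac{N\fl+1}{\pi}\,\Phi\Bigr)\red P_\fn=\bigl(a_\fl-(N\fl+1)\Phi\bigr)\red Q_\fn .
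\]
Apply $\Phi$ and use \eqref{eq:ES}. Since $\phi_\fl^2$ fixes $K(\fn)$, we obtain
\[
\Phi\red c_{\fn\fl}(\sigma_\fl)=-N\fl\,(\Phi^2-1)\red Q_\fn=-N\fl\,\red c_\fn(\phi_\fl^2).
\]
On $V$ the map $\red$ is injective, $\Phi\circ\red=\red\circ\,\tau$, and $-N\fl$ acts as the identity. The formula follows.
\end{proof}

\section{Vanishing of $\Sha(A/K)[\fP^\infty]$}\label{sec:vanishing}

We can now prove the following theorem, which contains Theorem \ref{th:intro}.

\begin{theorem}\label{th:main}
Assume \eqref{ass:p} and \eqref{ass:irr}, and suppose that $y_K\notin\fP A(K)$. Then $A(K)\otimes_{\cO_E}\cO_\fP$ is free with basis $y_K$, the group $\Sha(A/K)[\fP^\infty]$ is zero, and for every $M\geq1$
\[
\Sel_{\fP^M}(A/K)=\delta\bigl(A(K)/\fP^MA(K)\bigr)=(\cO_E/\fP^M)\,\delta(y_K)\cong\cO_E/\fP^M .
\]
\end{theorem}

Write $\Sel=\Sel_\fP(A/K)\subseteq H^1(K,V)$. The point is to show that $\dim_k\Sel\le1$.

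\subsection{Localisation at a Kolyvagin prime}
Let $\fl$ be a Kolyvagin prime. As $\fl\nmid p$ and $\mu_p\subseteq K_\fl$, the largest abelian quotient of $G_{K_\fl}$ of exponent $p$ has basis $\phi_\fl^2,\sigma_\fl$. In particular, a class $s$ which is unramified at $\fl$ is trivial at $\fl$ if and only if $s(\phi_\fl^2)=0$.

The action of $\tau$ on $H^1(K,V)$ can be computed using $\phi_\fl$. In the above quotient, conjugation by $\phi_\fl$ fixes $\phi_\fl^2$ and sends $\sigma_\fl$ to $\sigma_\fl^{N\fl}=\sigma_\fl^{-1}$. For every $c\in H^1(K,V)$ we thus have
\begin{equation}\label{eq:signs}
c^\pm(\phi_\fl^2)=c(\phi_\fl^2)^\pm,\qquad c^\pm(\sigma_\fl)=c(\sigma_\fl)^\mp .
\end{equation}

Let $\xi,\eta$ be the basis of $H^1(K_\fl,\F_p)$ dual to $\phi_\fl^2,\sigma_\fl$, so that $c$ localises to $\xi\otimes c(\phi_\fl^2)+\eta\otimes c(\sigma_\fl)$. We have $\xi\cup\xi=0$ since $p$ is odd, and hence $\xi\cup\eta\ne0$ since the local cup product is nondegenerate \cite[(7.2.6)]{NSW08}. So, if $s$ is unramified at $\fl$, then
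\begin{equation}\label{eq:cup}
s\cup c\ \text{ vanishes at }\fl\qquad\Longleftrightarrow\qquad e\bigl(s(\phi_\fl^2),\,c(\sigma_\fl)\bigr)=1 .
\end{equation}

\subsection{Choosing the primes}

\begin{lemma}\label{lem:cheb}
Let $s_1,s_2\in H^1(K,V)$ be nonzero eigenvectors of $\tau$, possibly equal. There are infinitely many Kolyvagin primes at which both $s_1$ and $s_2$ are unramified and nontrivial.
\end{lemma}

\begin{proof}
Let $\epsilon_i$ be the eigenvalue of $s_i$. By Lemma \ref{lem:restriction}, $s_i$ restricts to a nonzero homomorphism $G_L\to V$. It is $G_K$-equivariant and satisfies $s_i(\tau g\tau)=\epsilon_i\tau(s_i(g))$. So the $k$-span of $s_i(G_L)$ is $G_F$-stable, and it equals $V$. It follows that
\[
g\longmapsto s_i\bigl((\tau g)^2\bigr)=(1+\epsilon_i\tau)\bigl(s_i(g)\bigr)
\]
is a nonzero homomorphism $G_L\to V$. No group is the union of two proper subgroups, so some $g\in G_L$ satisfies $s_i((\tau g)^2)\neq0$ for both $i$.

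Let $L'\supseteq L$ be a finite Galois extension of $F$ such that $s_1$ and $s_2$ vanish on $G_{L'}$. By Chebotarev's theorem, infinitely many primes $\fl\notin\Sigma$ are unramified in $L'$ and have $\tau g$ as a Frobenius element in $\Gal(L'/F)$. These are Kolyvagin primes, and $(\tau g)^2$ is a Frobenius element for them in $\Gal(L'/K)$. So they have the required property.
\end{proof}

\subsection{End of the proof}

\begin{proposition}\label{prop:key}
Suppose that $c_\fn^{\epsilon}\neq0$ for a sign $\epsilon$. If $s\in\Sel^{-\epsilon}$ is trivial at every prime dividing $\fn$, then $s=0$.
\end{proposition}

\begin{proof}
Suppose that $s\neq0$. By Lemma \ref{lem:cheb} there is a Kolyvagin prime $\fl\nmid\fn$ with
\[
s(\phi_\fl^2)\neq0\qquad\text{and}\qquad c_\fn^\epsilon(\phi_\fl^2)\neq0 .
\]
For $a\in k$ consider $(as)\cup c_{\fn\fl}\in H^2(K,\mu_p)$. It vanishes at the primes dividing $\fn$, because $s$ does. It vanishes at the primes not dividing $\fn\fl$, by Proposition \ref{prop:classes}(i), (ii) and cases (a), (b) of Section \ref{sec:weil}. The infinite places of $K$ are complex. The local invariants of a class in the Brauer group of $K$ add up to zero \cite[(8.1.17)]{NSW08}, so the product also vanishes at $\fl$.

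By \eqref{eq:cup} and \eqref{eq:signs}, the vector $c_{\fn\fl}(\sigma_\fl)$ is therefore orthogonal to the line $k\,s(\phi_\fl^2)=V^{-\epsilon}$, and so it lies in $V^{-\epsilon}$. By Proposition \ref{prop:classes}(iii), $c_\fn(\phi_\fl^2)$ lies in $V^{-\epsilon}$ as well. Then \eqref{eq:signs} gives $c_\fn^\epsilon(\phi_\fl^2)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By hypothesis $c_1=u^{-1}\delta(y_K)$ is nonzero. Choose $\epsilon$ with $c_1^\epsilon\neq0$. Proposition \ref{prop:key} with $\fn=(1)$ shows that $\Sel^{-\epsilon}=0$.

By Lemma \ref{lem:cheb} there is a Kolyvagin prime $\fl$ with $c_1^\epsilon(\phi_\fl^2)\neq0$. By \eqref{eq:signs} and Proposition \ref{prop:classes}(iii),
\[
c_\fl^{-\epsilon}(\sigma_\fl)=c_\fl(\sigma_\fl)^\epsilon=\epsilon\, c_1^\epsilon(\phi_\fl^2)\neq0 .
\]
We can thus apply Proposition \ref{prop:key} again, with $\fn=\fl$ and the opposite sign. It shows that $s\mapsto s(\phi_\fl^2)$ embeds $\Sel^\epsilon$ in the line $V^\epsilon$. Therefore $\Sel=k\,\delta(y_K)$.

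The sequence \eqref{eq:descent} with $M=1$ now gives $\Sha(A/K)[\fP]=0$, and hence $\Sha(A/K)[\fP^\infty]=0$. It also shows that $y_K$ spans $\cA(K)/\pi$. The $\cO_\fP$-module $\cA(K)$ is finitely generated by the Mordell--Weil theorem, and is torsion-free by Lemma \ref{lem:torsion}. By Nakayama's lemma it is free with basis $y_K$. The description of $\Sel_{\fP^M}(A/K)$ follows from \eqref{eq:descent}.
\end{proof}

\end{document}
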